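\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{introtheo}{Natural Measures That Are Not Physical}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{proproman}{Proposition}
\renewcommand{\theproproman}{\Roman{proproman}}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\homega}{\widehat{\omega}}
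\newcommand{\heta}{\widehat{\eta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Natural measures that are not physical]{Quadratic maps with an ergodic natural measure of full support and no physical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct quadratic maps for which the push-forwards of every absolutely continuous probability measure converge to the measure of maximal entropy, while the time averages of almost every orbit accumulate on all the invariant measures.
  So an ergodic natural measure of full support need not be physical, even for a polynomial.
  The previous example of this phenomenon, due to Misiurewicz, is a continuous map of the torus.
  Our main tool is a perturbation that transfers a prescribed fraction of the absolutely continuous invariant measure of a postcritically finite map to a prescribed periodic orbit.
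\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways of attaching statistics to a dissipative dynamical system.
One can follow a single typical orbit and average in time, which leads to the notion of physical measure.
Or one can let a whole ensemble of initial conditions evolve, which leads to the notion of natural measure.
For uniformly hyperbolic attractors the two procedures agree, by the work of Sina\u{\i}, Ruelle, and Bowen, and the two names are often used interchangeably.

Blank and Bunimovich compared these notions for general maps~\cite{BlaBun03}, see also~\cite{JarTol05}.
A measure describing almost every orbit in an open set is natural, by dominated convergence.
For the converse, the case of interest is that of an ergodic measure, since time averages then converge to it in probability.
Ergodicity alone is not enough: A Dirac mass can be natural without being physical, as in the intermittent maps of Inoue~\cite{Ino00} and the flow of Kleptsyn~\cite{Kle06}.
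In these examples the natural measure sits on a small part of the attractor, and typical orbits make long excursions outside its support.
Misiurewicz showed that requiring full support is not enough either~\cite{Mis05}.
His example is a continuous map of the torus, and it leaves the following problem, which to our knowledge has remained open.
\begin{quote}
  \emph{For a smooth map, is an ergodic natural measure of full support necessarily physical?}
\end{quote}

We show that the answer is negative already for real quadratic polynomials, and that the failure can be as large as possible.

That quadratic maps can have unexpected statistics has been known since the work of Hofbauer and Keller~\cite{HofKel90,HofKel90b,HofKel95}.
Their constructions steer most of the Lebesgue measure at once, so ensembles and individual orbits converge or oscillate together.
The difficulty here is to separate them.
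Almost every orbit has to leave the expected behavior infinitely often, and yet at any given time only a vanishing proportion of the orbits may be doing so.
This requires control at all times, and not only along a subsequence.

Our main tool is a perturbation of a postcritically finite map that moves a prescribed fraction~$p$ of its absolutely continuous invariant measure to a prescribed periodic orbit, and that changes the rest arbitrarily little in total variation (Proposition~\ref{p:transfer}).
Such a perturbation has an effect of order~$p$ on the evolution of ensembles, uniformly in time.
It also forces a proportion of order~$p$ of the orbits to have their time average carried close to the periodic orbit at some moment (Proposition~\ref{p:excursions}).
We perform infinitely many of these perturbations, the $k$-th one with $p = 1/k$.
When~$k$ is composite we use the perturbation to approach the desired natural measure, and when~$k$ is prime we use it to disturb the orbits.
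The primes have density zero, so ensembles do not feel them.
The sum of their reciprocals diverges, so almost every orbit does.

We now give precise definitions.
Let~$f$ be a continuous self-map of a compact interval.
The \emph{empirical measures} of a point~$x$ are the measures $\frac{1}{n} \sum_{i = 0}^{n - 1} \delta_{f^i(x)}$.
Absolute continuity and ``almost every'' refer to the Lebesgue measure, and convergence of measures is in the weak* topology unless we say otherwise.

\begin{defi}[Natural and physical measures]
  An invariant probability measure~$\mu$ of~$f$ is:
  \begin{enumerate}
  \item[1.]
    \emph{Natural}, if there is a nonempty open set such that for every absolutely continuous probability measure~$\nu$ supported on it, $\frac{1}{n} \sum_{i = 0}^{n - 1} f^i_* \nu$ converges to~$\mu$.
  \item[2.]
    \emph{Physical}, if the points whose empirical measures converge to~$\mu$ form a set of positive Lebesgue measure.
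  \end{enumerate}
  The map~$f$ has \emph{maximal oscillation}, if for almost every point the accumulation set of the empirical measures is the set of all the invariant probability measures of~$f$.
\end{defi}

For~$a$ in~$(1, 2)$ put
$$ f_a(x) \coloneqq 1 - a x^2
\quad \text{and} \quad
I_a \coloneqq [1 - a, 1]. $$
The map~$f_a$ sends~$I_a$ onto itself.
It is \emph{topologically exact}, if every nondegenerate subinterval of~$I_a$ is mapped onto~$I_a$ by some iterate.
In this case it has a unique measure of maximal entropy, which is ergodic and has support~$I_a$~\cite{Hof81,Buz97}.
The following is a special case of the Main Theorem in~\S\ref{s:main}.

\begin{introtheo}
  There is a Cantor set of parameters~$a$ in~$(1, 2)$ for which $f_a \colon I_a \to I_a$ is topologically exact, and for which its measure of maximal entropy~$\mu$ has the following properties.
  \begin{enumerate}
  \item[1.]
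    For every absolutely continuous probability measure~$\nu$ on~$I_a$, the sequence $(f_a^n)_* \nu$ converges to~$\mu$.
    In particular, $\mu$ is an ergodic natural measure of full support.
  \item[2.]
    The empirical measures converge to~$\mu$ in probability, with respect to the Lebesgue measure.
  \item[3.]
    The map~$f_a$ has maximal oscillation.
    In particular, it has no physical measure.
  \end{enumerate}
\end{introtheo}

Thus, for these maps the weak law of large numbers holds for every continuous observable, and the strong law fails for every continuous observable whose integral is not the same for all invariant measures.
Note that no Ces\`aro average is needed in item~1.
Full support cannot be improved to absolute continuity, because an ergodic absolutely continuous measure is physical by Birkhoff's theorem.

In the Main Theorem, the measure of maximal entropy is replaced by an arbitrary invariant measure depending continuously on the parameter.
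As consequences, we obtain quadratic maps whose minimal attractor is a point and whose statistical attractor is an interval (Remark~\ref{r:attractors}), and quadratic maps for which one of the two metric emergences of Berger is trivial and the other is stretched exponential (Remark~\ref{r:emergence}).

\subsection{Notes and references}
Maximal oscillation was discovered in~\cite{HofKel95}, and Talebi found it for rational maps~\cite{Tal22}.
Quadratic maps with singular natural measures, or with none, go back to~\cite{HofKel90,HofKel90b}, see also~\cite{Kel04}.
What is new here is that maximal oscillation coexists with items~1 and~2.

The use of almost restrictive intervals to trap Lebesgue measure is due to Johnson~\cite{Joh87}, and the idea of prescribing the statistics of the trapped orbits through the itinerary of the critical point is due to Hofbauer and Keller.
For the resulting discontinuity of invariant measures with respect to the parameter, see~\cite{Thu01}, and for saddle-node unfoldings see~\cite{HomYou02}.
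Limits of absolutely continuous invariant measures in which only a part of the mass stays absolutely continuous were studied by Dobbs and Todd~\cite{DobTod23}.
Proposition~\ref{p:transfer} is in the same spirit.
We need it at every postcritically finite and topologically exact map, with a prescribed fraction and with control in total variation, and we prove it in full.

\subsection{Organization}
We collect notation and known results in~\S\ref{s:preliminaries}.
In~\S\ref{s:main} we state the Main Theorem and derive from it the theorem above.
In~\S\ref{s:uniform} we obtain estimates that hold uniformly near a postcritically finite map, and in~\S\ref{s:transfer} we use them to prove Proposition~\ref{p:transfer}.
The remaining arguments use this proposition only through its statement.
They are in~\S\ref{s:oscillation}, where we prove Proposition~\ref{p:excursions} (\S\ref{ss:excursions}) and the Main Theorem (\S\ref{ss:proof of main}).
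Appendix~\ref{s:appendix} contains two lemmas of abstract ergodic theory.

\section{Preliminaries}
\label{s:preliminaries}
We write~$|B|$ for the Lebesgue measure of a Borel subset~$B$ of~$\R$, and put $X \coloneqq [-1, 1]$.
Since $f_a(X) = I_a$, we can work on the fixed phase space~$X$.
Preimages are taken in~$\R$.

\subsection{Measures}
\label{ss:measures}
Let~$\| \cdot \|$ be the total variation norm of signed measures.
It is not increased by push-forwards.
For probability measures~$\mu$ and~$\nu$ on~$X$, put
$$ \dist(\mu, \nu) \coloneqq \sup \left\{ \int \varphi \dd \mu - \int \varphi \dd \nu \;\middle|\; \varphi \colon X \to \R \text{ is $1$-Lipschitz} \right\}. $$
This distance induces the weak* topology, it is jointly convex, and it satisfies $\dist(\mu, \nu) \le \| \mu - \nu \| \le 2$.

Denote by~$\sM_a$ the set of probability measures on~$X$ that are invariant by~$f_a$, and by~$\delta_O$ the invariant probability measure on a periodic orbit~$O$.
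Put $e_{a, n}(x) \coloneqq \frac{1}{n} \sum_{i = 0}^{n - 1} \delta_{f_a^i(x)}$, and note that for every integer $t \ge 0$ we have
\begin{equation}
  \label{e:shift}
  \dist \left( e_{a, n + t}(x), e_{a, n}(f_a^t(x)) \right) \le 2t/n.
\end{equation}

\subsection{Topologically exact parameters}
\label{ss:exact}
Let~$\cE$ be the set of all~$a$ in~$(1, 2)$ for which~$f_a$ is topologically exact.
For~$a$ in~$\cE$, every periodic orbit of~$f_a$ is hyperbolic repelling, by Singer's theorem~\cite[\S II.6]{dMevSt93}.
In particular, $0$ is not periodic.
Moreover, $f_a|_{I_a}$ has the specification property, by a theorem of Blokh (see~\cite{Buz97}), so the measures~$\delta_O$ are dense in~$\sM_a$~\cite{Sig74}.

\begin{lemm}
  \label{l:continuity}
  The following properties hold.
  \begin{enumerate}
  \item[1.]
    For every finite absolutely continuous measure~$\nu$ on~$X$ and every~$n$, the map $a \mapsto (f_a^n)_* \nu$ is continuous in total variation.
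  \item[2.]
    For every~$a_*$ in~$\cE$ and every nondegenerate subinterval~$J$ of~$X$, there is~$n$ such that $f_a^n(J) = I_a$ for every~$a$ close to~$a_*$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  In item~1 we can assume that~$\nu$ has a continuous density, because push-forwards do not increase the norm.
  The density of $(f_a^n)_* \nu$ at a given point is then continuous at $a = a_*$, with finitely many exceptional points for each~$a_*$.
  The total mass is constant, so the claim follows from Scheff\'e's lemma.

  For item~2, take~$n$ with $f_{a_*}^n(J) = I_{a_*}$.
  The interior of~$I_{a_*}$ contains $[0, a_*^{-1/2}]$, so $f_a^n(J)$ contains $[0, a^{-1/2}]$ for~$a$ close to~$a_*$.
  The latter interval is mapped onto~$I_a$ by~$f_a^2$.
\end{proof}

\subsection{Koebe principle and expansion}
\label{ss:Koebe}
Let~$\phi$ be a diffeomorphism defined on a bounded open interval~$J$, such that $f_a^n \circ \phi$ is the identity or minus the identity.
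The Schwarzian derivative of~$f_a$ is negative, so $|D\phi|^{-1/2}$ is concave.
Hence, if~$t$ is the distance from a point~$x$ of~$J$ to~$\partial J$, then
\begin{equation}
  \label{e:Koebe}
  \left| D \log |D\phi| (x) \right| \le 2/t
  \quad \text{and} \quad
  |D\phi(x)| \le 2 |\phi(J)| / t.
\end{equation}
Furthermore, $\phi \colon J \to \phi(J)$ does not expand the hyperbolic metric~\cite[\S IV.1]{dMevSt93}.

Let~$-\beta(a)$ be the negative fixed point of~$f_a$, and put $\hX_a \coloneqq [-\beta(a), \beta(a)]$.
We have $\beta(a) > 1$ and $f_a^{-1}(\hX_a) = \hX_a$, and every interior point of~$\hX_a$ is eventually mapped into~$X$.
We use the following form of Ma\~n\'e's theorem~\cite[Theorem~III.5.1]{dMevSt93}, which passes to nearby parameters by continuity.
For every~$a_*$ in~$\cE$ and $\delta > 0$ there are $C > 0$ and $\lambda > 1$, such that for every~$a$ close to~$a_*$, every~$x$ in~$\hX_a$, and every $n \ge 1$,
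\begin{equation}
  \label{e:Mane}
  \min_{0 \le i < n} |f_a^i(x)| \ge \delta
  \quad \text{implies} \quad
  |Df_a^n(x)| \ge C^{-1} \lambda^n.
\end{equation}

Finally, for every Borel set~$B$ we have
\begin{equation}
  \label{e:square root}
  |f_a^{-1}(B)| \le 2 |B|^{1/2}.
\end{equation}

\subsection{Postcritically finite parameters}
\label{ss:pcf}
Let~$\cP$ be the set of all~$a$ in~$\cE$ for which the orbit of~$0$ under~$f_a$ is finite.
This set is infinite: Every tent map with slope in $(\sqrt{2}, 2)$ and a strictly preperiodic turning point is conjugate on its core to~$f_a|_{I_a}$, for some~$a$ in~$\cP$~\cite[Chapter~II]{dMevSt93}.
We use two classical facts about a parameter~$a_*$ in~$\cP$.

First, $f_{a_*}$ has an absolutely continuous invariant probability measure~$\sigma_{a_*}$, and for every absolutely continuous probability measure~$\nu$ on~$X$,
\begin{equation}
  \label{e:exactness}
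  \lim_{n \to +\infty} \left\| (f_{a_*}^n)_* \nu - \sigma_{a_*} \right\| = 0.
\end{equation}
Existence is shown in~\cite{Mis81}, and~\eqref{e:exactness} is equivalent by~\cite{Lin71} to exactness with respect to the Lebesgue measure, for which see~\cite{BruHaw01}.
In particular, $\sigma_{a_*}$ is unique and ergodic.

Second, suppose $q = f_{a_*}^\ell(1)$ is periodic, and let~$q(a)$ be its continuation.
Then the following transversality property holds~\cite{DouHub85,Lev02}:
\begin{equation}
  \label{e:transversality}
  \left. \frac{\partial}{\partial a} \left( f_a^\ell(1) - q(a) \right) \right|_{a = a_*} \neq 0.
\end{equation}

\section{Main Theorem}
\label{s:main}
This section contains the statement of the Main Theorem and some of its consequences.
The theorem in the introduction is derived in~\S\ref{ss:derivation}.

\subsection{Prescribing the natural measure}

\begin{maintheo}
  Let~$a_*$ be in~$\cP$, and let~$\Lambda$ be a neighborhood of~$a_*$ in~$(1, 2)$.
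  For each~$a$ in $\Lambda \cap \cE$ let~$\mu_a$ be a measure in~$\sM_a$, and suppose that $a \mapsto \mu_a$ is continuous.
  Then $\Lambda \cap \cE$ contains a Cantor set of parameters~$a$ with the following properties.
  \begin{enumerate}
  \item[1.]
    For every absolutely continuous probability measure~$\nu$ on~$X$, the sequence $(f_a^n)_* \nu$ converges to~$\mu_a$.
  \item[2.]
    If~$\mu_a$ is ergodic, then $\int_X \dist(e_{a, n}(x), \mu_a) \dd x$ converges to~$0$ as $n \to +\infty$.
  \item[3.]
    For almost every~$x$ in~$X$, the accumulation set of $(e_{a, n}(x))_{n \ge 1}$ is~$\sM_a$.
  \end{enumerate}
\end{maintheo}

\begin{rema}[Minimal and statistical attractors]
  \label{r:attractors}
  The minimal attractor, in the sense of Ilyashenko, is the smallest closed set carrying all the accumulation measures of the Ces\`aro averages of the push-forwards of the Lebesgue measure.
  The statistical attractor is the smallest closed set carrying all the accumulation measures of almost every orbit, see~\cite{Kle06}.
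  Take for~$\mu_a$ the Dirac mass at the positive fixed point of~$f_a$.
  Then for the parameters in the Main Theorem the minimal attractor is this repelling fixed point, and the statistical attractor is~$I_a$.
\end{rema}

\begin{rema}[Emergence]
  \label{r:emergence}
  Berger defines the metric emergence at scale~$\varepsilon$ as the least number of probability measures~$\mu_1, \ldots, \mu_N$ such that
  $$ \limsup_{n \to +\infty} \frac{1}{2} \int_X \min_i \dist(e_{a, n}(x), \mu_i) \dd x < \varepsilon. $$
  His second metric emergence is defined with the upper limit inside the integral~\cite[\S1.1]{Ber26}.
  When~$\mu_a$ is ergodic, item~2 shows that the former is equal to~$1$ at every scale.
  By item~3, the latter is the least number of open balls of radius~$\varepsilon$ covering~$\sM_a$.
  For a conformal repeller of dimension~$d$ and each $\gamma < d$, this covering number is at least $\exp(\varepsilon^{-\gamma})$ for small~$\varepsilon$~\cite{BerBoc21}.
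  Since~$f_a$ has positive entropy, it has such a repeller with $d > 0$.
\end{rema}

\subsection{The measure of maximal entropy}
\label{ss:derivation}
For~$a$ in~$\cE$, let~$\mu_a$ be the measure of maximal entropy of~$f_a$.
To obtain the theorem in the introduction from the Main Theorem, we only have to check that $a \mapsto \mu_a$ is continuous on~$\cE$.
This is known~\cite{Rai03}, and we recall the short argument.

Let~$(a_n)$ be a sequence in~$\cE$ converging to a point~$a$ of~$\cE$, such that~$\mu_{a_n}$ converges to a measure~$\mu$.
Then~$\mu$ is in~$\sM_a$, and it gives no mass to~$0$ and its iterated preimages, because these points are not periodic.
Hence, for each~$k$, the entropy of the partition by itineraries of length~$k$ relative to~$0$ for $(f_{a_n}, \mu_{a_n})$ converges to that for $(f_a, \mu)$.
These partitions are generating by topological exactness, so the entropy of~$\mu$ is at least the upper limit of the entropies of the~$\mu_{a_n}$.
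The topological entropy is continuous in the parameter~\cite[\S II.9]{dMevSt93}, so $\mu = \mu_a$.

\section{Uniform estimates near a postcritically finite map}
\label{s:uniform}
Throughout this section and the next, fix~$a_*$ in~$\cP$, put $f \coloneqq f_{a_*}$, and fix a periodic orbit~$O$ of~$f$ in~$X$.
Parameters~$a$ are taken in a small neighborhood of~$a_*$.
The letters $C > 1$ and $\theta \in (0, 1)$ stand for constants that may increase from one occurrence to the next, and that depend neither on~$a$ nor on the index~$j$ introduced below.

In~\S\ref{ss:branches} we build the inverse branches that the critical orbit is going to follow, and in~\S\ref{ss:nice} we study the returns to a small interval around the critical point.

\subsection{Inverse branches shadowing a periodic orbit}
\label{ss:branches}
Let~$\ell$ be such that $q \coloneqq f^\ell(1)$ is periodic.
Choose a point~$o$ of~$O$, equal to~$q$ if~$q$ is in~$O$, and denote by~$m_q$ and~$m_o$ the periods of~$q$ and~$o$.
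We choose five inverse branches, each defined on a neighborhood of a compact interval.
\begin{itemize}
\item
  Let~$\phi_q$ be the branch of~$f^{-m_q}$ fixing~$q$, and~$\chi_0$ the branch of~$f^{-\ell}$ sending~$q$ to~$1$.
  Let~$A_q$ be a compact interval centered at~$q$ on which both are defined and $|D\phi_q| < 1$.
\item
  By topological exactness, there are~$y$ in the interior of~$A_q$ and $\ell_1 \ge 0$ with $f^{\ell_1}(y) = o$.
  If $o = q$, take $y = q$ and $\ell_1 = 0$.
  Otherwise~$O$ is disjoint from the critical orbit, so in both cases $Df^{\ell_1}(y) \neq 0$.
  Let~$\chi_1$ be the branch of~$f^{-\ell_1}$ sending~$o$ to~$y$, and~$\phi_o$ the branch of~$f^{-m_o}$ fixing~$o$.
  Let~$A_o$ be a compact interval centered at~$o$ on which both are defined and $|D\phi_o| < 1$, and which is mapped by~$\chi_1$ into the interior of~$A_q$.
\item
  There are~$y'$ in the interior of~$A_o$ and $\ell_2 \ge 1$ with $f^{\ell_2}(y') = 0$.
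  Since~$0$ is not periodic, $Df^{\ell_2}(y') \neq 0$.
  Let~$\chi_2$ be the branch of~$f^{-\ell_2}$ sending~$0$ to~$y'$, and let~$A \subset X$ be a compact interval centered at~$0$ that is mapped by~$\chi_2$ into the interior of~$A_o$.
\end{itemize}
These branches have continuations to the parameter~$a$, with the same inclusions and contraction properties.
Using the continuations, define for each integer $j \ge 1$
$$ \zeta_{j, a} \coloneqq \chi_0 \circ \phi_q^j \circ \chi_1 \circ \phi_o^{j^2} \circ \chi_2
\quad \text{and} \quad
s_j \coloneqq 1 + \ell + j m_q + \ell_1 + j^2 m_o + \ell_2. $$
So~$\zeta_{j, a}$ is an inverse branch of~$f_a^{s_j - 1}$ defined on~$A$.
Put
$$ \kappa_j \coloneqq a_* / |D\zeta_{j, a_*}(0)|. $$

\begin{lemm}
  \label{l:branches}
  There are $\delta > 0$ and $\lambda > 1$ such that the following properties hold for every large~$j$.
  \begin{enumerate}
  \item[1.]
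    For $0 \le i \le s_j - 2$, the set $f_a^i(\zeta_{j, a}(A))$ is disjoint from $[-\delta, \delta]$.
    Moreover, $\kappa_j \ge C^{-1} \lambda^{s_j}$.
  \item[2.]
    For every~$x$ in~$A$,
    $$ \left| \log \left( \kappa_j |D\zeta_{j, a}(x)| / a \right) \right| \le C (|x| + s_j |a - a_*|). $$
  \item[3.]
    For every~$x$ in~$X$ such that~$f_a(x)$ is in~$\zeta_{j, a}(A)$,
    $$ \dist(e_{a, s_j}(x), \delta_O) \le C (j^{-1} + |a - a_*|). $$
  \item[4.]
    There is a compact interval $\Delta_j \subset [a_* - C \theta^j, a_* + C \theta^j]$ of parameters, such that~$1$ is to the left of~$\zeta_{j, a}(A)$ when~$a$ is one of its endpoints, and to the right when~$a$ is the other.
  \end{enumerate}
\end{lemm}
\begin{proof}
  Each of the sets in item~1 is contained in one of the intermediate images of the five branches.
  These are finitely many compact intervals that depend continuously on~$a$ and do not contain~$0$.
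  This gives~$\delta$, and the bound on~$\kappa_j$ follows from~\eqref{e:Mane}.

  For item~2, write $s = s_j$ and $x_i \coloneqq f_a^i(\zeta_{j, a}(x))$.
  Differentiating the relations $x_{i + 1} = 1 - a x_i^2$ and $x_{s - 1} = x$, we get
  $$ \partial_x x_i = \frac{1}{Df_a^{s - 1 - i}(x_i)}
  \quad \text{and} \quad
  \partial_a x_i = \sum_{k = i}^{s - 2} \frac{x_k^2}{Df_a^{k - i + 1}(x_i)}. $$
  By~\eqref{e:Mane} we have $\sum_i |\partial_x x_i| \le C$ and $|\partial_a x_i| \le C$.
  Since $\log |D\zeta_{j, a}(x)|$ is equal to $- \sum_{i = 0}^{s - 2} \log (2a |x_i|)$ and $|x_i| \ge \delta$, its partial derivatives in~$x$ and~$a$ are bounded by~$C$ and~$Cs$, respectively.
  This proves item~2.

  In item~3, all but at most~$Cj$ of the first~$s_j$ points of the orbit of~$x$ are grouped in~$j^2$ blocks of length~$m_o$.
  The $k$-th block from the end follows~$O$ within distance $C(\theta^k + |a - a_*|)$.
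  The estimate follows.

  Finally, $\zeta_{j, a}(A)$ is within distance~$C \theta^j$ of $z(a) \coloneqq \chi_0(q(a))$.
  We have $z(a_*) = 1$, and $Dz(a_*) \neq 0$ by~\eqref{e:transversality}.
  This proves item~4.
\end{proof}

\subsection{Returns to a nice interval}
\label{ss:nice}
We use a variant of the nice couples of~\cite{Riv07}.
Let~$Q$ be a periodic orbit of~$f$ in~$X$ that is disjoint from the critical orbit.
Given an integer~$n_0$, let~$u_*$ be the least absolute value of a point of~$f^{-n_0}(Q)$.
This number is positive, and it tends to~$0$ as $n_0 \to +\infty$ by topological exactness.
Fix~$n_0$ so that $[-u_*, u_*]$ is contained in the interior of $A \cap [-\delta, \delta]$, and is disjoint from~$Q$ and from the orbit of~$1$.

The orbit of~$f(u_*)$ is finite and contained in~$f^{-n_0}(Q)$, so it does not meet $(-u_*, u_*)$.
It does not contain~$u_*$ or~$-u_*$ either, for such a point would be periodic, and hence in~$Q$.
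We can therefore choose $\hu > u_*$ so that the closure of $\hU \coloneqq (-\hu, \hu)$ is contained in the interior of $A \cap [-\delta, \delta]$, and is disjoint from the orbits of~$1$ and~$f(u_*)$ under~$f$.

Let~$u(a)$ be the continuation of the preperiodic point~$u_*$, and put $U_a \coloneqq (-u(a), u(a))$.
Then~$U_a$ is at a definite distance from~$\partial \hU$, and
\begin{equation}
  \label{e:nice}
  f_a^n(\pm u(a)) \notin \hU
  \quad \text{for every } n \ge 1.
\end{equation}
For~$x$ in~$X$, let~$r_a(x)$ be the least $n \ge 1$ such that~$f_a^n(x)$ is in~$U_a$, or~$+\infty$ if there is none.

\begin{lemm}
  \label{l:tail}
  For every $n \ge 0$, we have $|\{ x \in X \mid r_a(x) > n \}| \le C \theta^n$.
\end{lemm}
\begin{proof}
  Let~$K_n$ be the set of all~$x$ in~$\hX_a$ such that~$f_a^i(x)$ is outside~$U_a$ for $0 \le i < n$.
  By~\eqref{e:square root}, it is enough to prove $|K_n| \le C \theta^n$.

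  Let $n \ge 1$, and let~$J$ be a nondegenerate connected component of~$K_n$.
  The map~$f_a^n$ is a diffeomorphism on~$J$, and its distortion is bounded by~$C$ in view of~\eqref{e:Mane}.
  The endpoints of~$f_a^n(J)$ are two different points of the finite set
  $$ \{ -\beta(a) \} \cup \{ f_a^i(u(a)) \mid i \ge 1 \}. $$
  The points of this set move continuously with~$a$ without colliding, so $|f_a^n(J)|$ is bounded from below by a constant $\delta_1 > 0$.
  Every nondegenerate subinterval of~$\hX_{a_*}$ contains an iterated preimage of~$0$ by~$f$.
  By compactness there are~$n_1$ and $\delta_2 > 0$, independent of~$a$, such that every subinterval of~$\hX_a$ of length at least~$\delta_1$ contains an interval of length~$\delta_2$ that is mapped into~$U_a$ in fewer than~$n_1$ iterates.
  So a definite proportion of~$J$ is outside~$K_{n + n_1}$.
  Summing over~$J$, we get $|K_{n + n_1}| \le \theta |K_n|$.
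\end{proof}

\begin{lemm}
  \label{l:pull-backs}
  Let~$x$ in~$U_a$ be such that $r \coloneqq r_a(x)$ is finite.
  For $0 \le i \le r$, let~$\hW_i$ be the connected component of $f_a^{-(r - i)}(\hU)$ containing~$f_a^i(x)$.
  Then~$\hW_0$ is contained in~$U_a$, and for $1 \le i < r$ the set~$\hW_i$ is disjoint from~$\overline{U_a}$.
  If~$0$ is not in~$\hW_0$, then $f_a^r \colon \hW_0 \to \hU$ is a diffeomorphism.
  For $a = a_*$, this is always the case.
\end{lemm}
\begin{proof}
  By~\eqref{e:nice}, for $i < r$ the interval~$\hW_i$ contains no endpoint of~$U_a$.
  So it is either contained in~$U_a$ or disjoint from its closure, according to the position of~$f_a^i(x)$.
  Thus~$\hW_0$ is the only one of these intervals that can contain the critical point.
  For $a = a_*$ it does not, because~$f^r(0)$ is not in~$\hU$.
\end{proof}

\section{Transferring mass to a periodic orbit}
\label{s:transfer}
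This section is devoted to the following perturbation result.

\begin{proproman}[Transfer of mass]
  \label{p:transfer}
  Let~$a_*$ be in~$\cP$, let~$O$ be a periodic orbit of~$f_{a_*}$ in~$X$, and let~$p$ be in~$(0, 1)$.
  Then there is a sequence~$(a_j)$ in $\cP \setminus \{ a_* \}$ converging to~$a_*$, and there are decompositions $\sigma_{a_j} = \rho_j + \omega_j$ into positive measures, such that
  $$ \left\| \rho_j - (1 - p) \sigma_{a_*} \right\| \to 0
  \quad \text{and} \quad
  \omega_j \to p \delta_O. $$
\end{proproman}

We make the critical orbit follow the branch~$\zeta_{j, a}$ and come back near~$0$, so that the return map is about to create a saddle-node (\S\ref{ss:cascade}).
An interval of length about~$1/\kappa_j$ is then trapped for~$N$ returns, each of which takes~$s_j$ iterates and mostly shadows~$O$.
The integer~$N$ is at our disposal, and it adjusts the trapped mass.
In~\S\ref{ss:inducing} we define an induced map, and in~\S\ref{ss:proof of transfer} we complete the proof.

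\subsection{A saddle-node cascade}
\label{ss:cascade}
Let~$j$ be large and~$a$ in~$\Delta_j$.
Choose the sign~$\varsigma$ in $\{ -1, 1 \}$ so that $Z(t) \coloneqq \zeta_{j, a}(\varsigma t)$ is decreasing on~$A$; it does not depend on~$a$.
Suppose that
\begin{equation}
  \label{e:central}
  Z(u(a)) \le 1 \le Z(0).
\end{equation}
Define $w \ge 0$ by $f_a(w) = Z(u(a))$, and put
$$ \Gamma \coloneqq Z^{-1} \circ f_a \colon [-w, w] \to [0, u(a)]. $$
This map is even, it is strictly increasing on $[0, w]$, and $\Gamma(w) = u(a)$.
Wherever~$\Gamma^k$ is defined for some $k \ge 1$, we have $f_a^{k s_j} = \varsigma \Gamma^k$.
The mean value theorem and item~2 of Lemma~\ref{l:branches} give
\begin{equation}
  \label{e:quadratic}
  \Gamma(x) - \Gamma(0) = \kappa_j x^2 \exp(E),
  \quad \text{where} \quad
  |E| \le C (\Gamma(x) + j^2 \theta^j).
\end{equation}
In particular $w \le C \kappa_j^{-1/2}$, so $w < u(a)$ when~$j$ is large.

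\begin{lemm}
  \label{l:parameter}
  For every large~$j$ and every integer $N \ge 1$, there is~$a$ in~$\Delta_j$ satisfying~\eqref{e:central} such that the points $v_k \coloneqq \Gamma^k(0)$ are defined for $k \le N + 1$, and
  $$ 0 = v_0 < v_1 < \cdots < v_N = w < v_{N + 1} = u(a). $$
\end{lemm}
\begin{proof}
  By item~4 of Lemma~\ref{l:branches}, each of the functions $a \mapsto 1 - Z(0)$ and $a \mapsto 1 - Z(u(a))$ has a zero in~$\Delta_j$, and they have no common zero.
  Choose a zero~$t_0$ of the first and a zero~$t_1$ of the second, with no zero of either in between.
  Then~\eqref{e:central} holds on the closed interval~$L_1$ bounded by~$t_0$ and~$t_1$.
  At~$t_0$ we have $\Gamma(0) = 0 < w$, and on~$L_1$ the equality $v_1 = u(a)$ holds only at~$t_1$.

  Suppose by induction that $v_1, \ldots, v_n$ are defined and continuous on a closed interval $L_n \subset L_1$ bounded by~$t_0$ and~$t_n$, and that $v_n = u(a)$ at~$t_n$.
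  The function $v_n - w$ is negative at~$t_0$ and positive at~$t_n$.
  Let~$t_{n + 1}$ be its zero in~$L_n$ that is closest to~$t_0$.
  Between~$t_0$ and~$t_{n + 1}$ we have $0 \le v_n \le w$, so~$v_{n + 1}$ is defined and continuous there, and it is equal to~$u(a)$ at~$t_{n + 1}$.

  Take $a = t_{N + 1}$.
  Then $v_1 > 0$, since otherwise all the~$v_k$ would vanish.
  The remaining inequalities follow from the monotonicity of~$\Gamma$.
\end{proof}

Fix a number $M > 0$, to be specified in~\S\ref{ss:proof of transfer}.
Let~$a_j$ be given by Lemma~\ref{l:parameter} with
$$ N = N_j \coloneqq \lfloor M \kappa_j / s_j \rfloor. $$
From now on we write $g \coloneqq f_{a_j}$, and we often omit~$j$ from $s_j$, $\kappa_j$, $N_j$, and~$a_j$ from $u(a_j)$, $U_{a_j}$, $r_{a_j}$.
The constant~$C$ may depend on~$M$, and all limits are taken as $j \to +\infty$.
By item~1 of Lemma~\ref{l:branches}, we have $\kappa^{1/2} = o(N)$ and $N = o(\kappa)$.

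Put $V \coloneqq (-w, w)$.
For $0 \le k \le N$ and $v_k < |x| < v_{k + 1}$, put $\tau(x) \coloneqq N - k$.
For $k < N$, the map~$\Gamma^{N - k}$ sends each of the intervals $(v_k, v_{k + 1})$ and $(-v_{k + 1}, -v_k)$ diffeomorphically onto $(w, u)$.
So~$\tau(x)$ is the number of iterates of~$g^s$ that~$x$ needs to leave~$V$.

\begin{lemm}
  \label{l:cascade}
  The following properties hold.
  \begin{enumerate}
  \item[1.]
    $s \int_V \tau(x) \dd x \to M$.
  \item[2.]
    $\int_V r ( g^{s \tau(x)}(x) ) \dd x \to 0$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  \partn{1}
  Put $y_k \coloneqq \kappa v_k$.
  By~\eqref{e:quadratic} we have $y_{k + 1} \ge C^{-1} y_k^2$ for $k \le N$.
  So there is a constant $B \ge 1$ such that $y_k \ge B$ implies $y_{k + 1} \ge 2 y_k$.
  Hence the sum of those among $y_1, \ldots, y_N$ that are at least~$B$ is at most
  $$ 2 y_N = 2 \kappa w \le C \kappa^{1/2} = o(N), $$
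  and the same bound holds for their number.
  In particular $y_1 < B$ for large~$j$, so $v_1 \to 0$.
  Applying~\eqref{e:quadratic} with $x = w$, we obtain $w \ge C^{-1} \kappa^{-1/2}$.
  Thus $y_N \to +\infty$, and whether or not $y_{N - 1} \ge B$, for large~$j$ we have
  \begin{equation}
    \label{e:last gap}
    w - v_{N - 1} \ge w/2 \ge C^{-1} \kappa^{-1/2}.
  \end{equation}

  By~\eqref{e:quadratic}, uniformly for~$y$ in $[0, B]$ we have
  $$ \kappa \Gamma(y / \kappa) - y = \left( y - \tfrac{1}{2} \right)^2 + y_1 - \tfrac{1}{4} + o(1). $$
  The left side is positive, because $v_k \le x < v_{k + 1}$ implies $\Gamma(x) \ge v_{k + 1} > x$.
  Taking $y = 1/2$, we get $y_1 \ge 1/4 - o(1)$.
  Therefore, given $\eta > 0$, for large~$j$ we have $y_{k + 1} - y_k \ge \eta^2 / 2$ whenever $y_k \le B$ and $|y_k - 1/2| \ge \eta$.
  There are at most $2B / \eta^2 + 1$ such indices~$k$.
  Since~$\eta$ is arbitrary, $\sum_{k = 1}^N y_k = (1/2 + o(1)) N$.
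  We conclude that
  $$ s \int_V \tau \dd x
  = 2 s \sum_{k = 0}^{N - 1} (N - k)(v_{k + 1} - v_k)
  = \frac{2s}{\kappa} \sum_{k = 1}^N y_k
  = (1 + o(1)) \frac{sN}{\kappa} \to M. $$

  \partn{2}
  Let $\gamma \colon (v_1, \hu) \to (0, +\infty)$ be defined by $g \circ \gamma = Z$.
  It is an increasing diffeomorphism onto its image that extends the inverse of~$\Gamma|_{(0, w]}$, and its values are at most $C \kappa^{-1/2} < u$.
  For $1 \le m \le N$ the iterate~$\gamma^m$ is defined on $(v_m, \hu)$, and $g^{ms} \circ \gamma^m$ is~$\varsigma$ times the identity.
  For $m \le N - 1$, its domain contains $(v_{N - 1}, \hu)$.
  So by~\eqref{e:Koebe} and~\eqref{e:last gap} we have $|D\gamma^m| \le C \kappa^{1/2}$ on $(w, u)$.
  Hence, for every Borel subset~$S$ of $(w, u)$,
  $$ |\gamma^m(S)| \le C \kappa^{1/2} |S|
  \quad \text{for } 1 \le m \le N - 1, $$
  and by~\eqref{e:square root},
  $$ |\gamma^N(S)| \le C |\gamma^{N - 1}(S)|^{1/2} \le C \kappa^{1/4} |S|^{1/2}. $$
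  Summing over~$m$ and using $N \le \kappa$, we get
  $$ \left| \{ x \in V \mid \Gamma^{\tau(x)}(x) \in S \} \right| \le C \kappa^2 |S|^{1/2}. $$
  Apply this to the set of points of $(w, u)$ where $r > n$, and use Lemma~\ref{l:tail}.
  Since~$r$ is even and $|V| \le C \kappa^{-1/2}$, the integral in item~2 is at most
  $$ C \sum_{n = 0}^{+\infty} \min \left\{ \kappa^{-1/2}, \kappa^2 \theta^{n/2} \right\}
  \le
  C \sum_{n = 0}^{+\infty} \left( \kappa^{-1/2} \right)^{9/10} \left( \kappa^2 \theta^{n/2} \right)^{1/10}
  \le
  C \kappa^{-1/4}. \qedhere $$
\end{proof}

\subsection{The induced map}
\label{ss:inducing}
For almost every~$x$ in~$U_{a_j}$ we can define
$$ R_j(x) \coloneqq s \tau(x) + r ( g^{s \tau(x)}(x) )
\quad \text{and} \quad
F_j(x) \coloneqq g^{R_j(x)}(x). $$
So~$F_j$ first runs through the cascade, and then returns once to~$U_{a_j}$.
For the unperturbed map put $R_* \coloneqq r_{a_*}$, and let~$F_*$ be the first return map of~$f$ to~$U_{a_*}$.

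\begin{lemm}
  \label{l:induced}
  The following properties hold for large~$j$.
  \begin{enumerate}
  \item[1.]
    The maps~$F_j$ and~$F_*$ have unique absolutely continuous invariant probability measures.
    Their densities~$\psi_j$ and~$\psi_*$ are positive and Lipschitz.
    If we extend them continuously to~$\R$ by constants, then $\psi_j \to \psi_*$ uniformly.
  \item[2.]
    The parameter~$a_j$ is in $\cP \setminus \{ a_* \}$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  \partn{1}
  Let~$x$ be a point of $U \setminus \overline{V}$ such that $r = r(x)$ is finite, and let~$\hW_i$ be as in Lemma~\ref{l:pull-backs}.
  We claim that~$\hW_0$ is disjoint from~$\overline{V}$.
  Suppose both sets contain a point~$x'$.
  By item~1 of Lemma~\ref{l:branches}, the point~$g^i(x')$ is outside~$\hU$ for $1 \le i < s$, so $r \ge s$.
  Since~$g^s(x')$ is in~$\overline{U}$, Lemma~\ref{l:pull-backs} gives $r \le s$.
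  So~$\hW_1$ and $\zeta_{j, a_j}(\hU)$ are connected components of $g^{-(s - 1)}(\hU)$ that contain~$g(x')$, and they coincide.
  Then~$g(x)$ is in $\zeta_{j, a_j}(U)$, so~$x$ is in~$V$.
  This contradiction proves the claim.

  It follows that $g^r \colon \hW_0 \to \hU$ is a diffeomorphism, and that~$\hW_0$ is contained in $(w, u)$ or in $(-u, -w)$.
  Pulling back through the cascade, we see that~$U$ is partitioned, up to a null set, into intervals on which~$R_j$ is constant and which~$F_j$ maps diffeomorphically onto~$U$.
  Moreover, each inverse branch of~$F_j$ extends to an inverse branch of an iterate of~$g$ that is defined on~$\hU$ and takes values in~$U$.
  By Lemma~\ref{l:pull-backs}, the analogous statements hold for~$F_*$.

  By~\S\ref{ss:Koebe}, these branches contract the hyperbolic metric of~$\hU$ by a definite factor, and every inverse branch~$\phi$ of an iterate of~$F_j$ or~$F_*$ satisfies $|D \log |D\phi|| \le C$ on its domain.
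  Existence and uniqueness of the invariant densities follow from the folklore theorem~\cite[\S V.2]{dMevSt93}.
  These densities are limits of positive combinations of the functions~$|D\phi|$, so their logarithms are $C$-Lipschitz.
  In particular, they are uniformly bounded from above and from below.

  Let~$\psi$ be a uniform limit of a subsequence of~$(\psi_j)$.
  Almost every~$x$ in~$U_{a_*}$ is different from~$0$ and has~$R_*(x)$ finite.
  By~\eqref{e:nice}, the orbit of such a point does not meet~$\partial U_{a_*}$ before it returns.
  So for large~$j$ we have
  \begin{equation}
    \label{e:pointwise}
    x \in U_{a_j} \setminus \overline{V}
    \quad \text{and} \quad
    R_j(x) = R_*(x),
  \end{equation}
  and $F_j(x) \to F_*(x)$.
  By dominated convergence, $\psi|_{U_{a_*}}$ is an invariant probability density of~$F_*$, so $\psi = \psi_*$.

  \partn{2}
  Let~$J$ be a nondegenerate subinterval of~$X$.
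  By Lemma~\ref{l:tail}, some iterate of~$J$ by~$g$ meets~$U$ in a nondegenerate interval.
  The diameters of the cylinders of~$F_j$ shrink to zero, so this interval contains a cylinder, and a further iterate of~$J$ contains~$U$.
  Item~2 of Lemma~\ref{l:continuity}, applied to $[-u_*/2, u_*/2]$, shows that an iterate of~$U$ is equal to~$I_{a_j}$.
  So~$a_j$ is in~$\cE$.
  The point $g^{(N + 1)s}(0) = \varsigma u$ is preperiodic, so~$a_j$ is in~$\cP$.
  Finally $a_j \neq a_*$, because~$g^s(0)$ is in~$\hU$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:transfer}}
\label{ss:proof of transfer}
For a Borel set~$S$, write~$\psi_j[S]$ for the measure with density $\psi_j \one_S$, and likewise for~$\psi_*$.
Consider
$$ \hsigma_j \coloneqq \sum_{i = 0}^{+\infty} g^i_* \, \psi_j[\{ x \in U_{a_j} \mid R_j(x) > i \}]
\quad \text{and} \quad
\hsigma_* \coloneqq \sum_{i = 0}^{+\infty} f^i_* \, \psi_*[\{ x \in U_{a_*} \mid R_*(x) > i \}]. $$
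These measures are absolutely continuous, invariant by~$g$ and~$f$, respectively, and finite by Lemmas~\ref{l:tail} and~\ref{l:cascade}.
By uniqueness, they are proportional to~$\sigma_{a_j}$ and~$\sigma_{a_*}$.
Neither~$\hsigma_*$ nor~$\psi_*$ depends on~$M$, so we can define~$M$ by
\begin{equation}
  \label{e:choice of M}
  M \psi_*(0) = \frac{p}{1 - p} \| \hsigma_* \|.
\end{equation}

Write $\hsigma_j = \hrho_j + \homega_j + \heta_j$, where the three terms collect the contributions of the pairs $(x, i)$ such that, respectively,
$$ x \notin V; \qquad
x \in V \text{ and } i < s \tau(x); \qquad
x \in V \text{ and } s \tau(x) \le i < R_j(x). $$

By~\eqref{e:pointwise}, Lemma~\ref{l:induced}, and item~1 of Lemma~\ref{l:continuity}, the $i$-th term of~$\hrho_j$ converges in total variation to the $i$-th term of~$\hsigma_*$.
Its mass is at most~$C \theta^i$ by Lemma~\ref{l:tail}.
Hence $\| \hrho_j - \hsigma_* \| \to 0$.

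Next, we have
$$ \homega_j = s \int_V \sum_{k = 0}^{\tau(x) - 1} e_{a_j, s} ( g^{ks}(x) ) \, \psi_j(x) \dd x. $$
Each of the points~$g^{ks}(x)$ in this formula is in~$V$.
So, by item~3 of Lemma~\ref{l:branches}, the empirical measures appearing in it converge uniformly to~$\delta_O$.
The interval~$V$ shrinks to~$0$, so by Lemma~\ref{l:induced} and item~1 of Lemma~\ref{l:cascade} the mass of~$\homega_j$ converges to $M \psi_*(0)$.
Thus $\homega_j \to M \psi_*(0) \delta_O$.

Lastly, $\| \heta_j \| \to 0$ by item~2 of Lemma~\ref{l:cascade}.
In view of~\eqref{e:choice of M}, we obtain $\| \hsigma_j \| \to \| \hsigma_* \| / (1 - p)$.
The proposition follows with
$$ \rho_j \coloneqq (\hrho_j + \heta_j) / \| \hsigma_j \|
\quad \text{and} \quad
\omega_j \coloneqq \homega_j / \| \hsigma_j \|. \eqno\qed $$

\section{Convergence of ensembles and oscillation of orbits}
\label{s:oscillation}
In~\S\ref{ss:excursions} we describe the effect of the perturbations of Proposition~\ref{p:transfer} on individual orbits.
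In~\S\ref{ss:proof of main} we iterate these perturbations to prove the Main Theorem.

\subsection{Rare excursions}
\label{ss:excursions}
The important feature of the following proposition is that the lower bound $\varepsilon p / 2$ does not depend on the map, on the periodic orbit, or on the initial measures.

\begin{proproman}[Excursions]
  \label{p:excursions}
  Let $a_*$, $O$, $p$, and~$(a_j)$ be as in Proposition~\ref{p:transfer}, with $p \le 1/2$.
  Let~$\varepsilon$ be in $(0, 1/4)$, let $n_0 \ge 1$, and let~$\cN$ be a finite set of absolutely continuous probability measures on~$X$.
  Then for every large~$j$ there is a compact subset~$E$ of~$X$ with the following properties.
  \begin{enumerate}
  \item[1.]
    For every~$\nu$ in~$\cN$, we have $\nu(E) \ge \varepsilon p / 2$.
  \item[2.]
    For every~$x$ in~$E$, there is $n \ge n_0$ such that $\dist(e_{a_j, n}(x), \delta_O) < 4 \varepsilon$.
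  \end{enumerate}
\end{proproman}
\begin{proof}
  Write $f \coloneqq f_{a_*}$, $g \coloneqq f_{a_j}$, $\sigma \coloneqq \sigma_{a_*}$, and $\eta \coloneqq \varepsilon p / 16$.
  By~\eqref{e:exactness} and item~1 of Lemma~\ref{l:continuity}, there is~$T$ such that for large~$j$,
  \begin{equation}
    \label{e:forget}
    \| g^T_* \nu - \sigma \| \le 2 \eta
    \quad \text{for every~$\nu$ in~$\cN$}.
  \end{equation}

  We claim that there are a neighborhood~$W_0$ of~$O$ and an integer~$L$, such that for large~$j$, every $n \ge L$, and every~$y$ in~$X$,
  \begin{equation}
    \label{e:close to orbit}
    e_{a_j, n}(y)(W_0) > 1 - \varepsilon
    \quad \text{implies} \quad
    \dist(e_{a_j, n}(y), \delta_O) < 3 \varepsilon.
  \end{equation}
  Otherwise, a limit of counterexamples would be a measure~$\mu$ in~$\sM_{a_*}$ with $\mu(O) \ge 1 - \varepsilon$ and $\dist(\mu, \delta_O) \ge 3 \varepsilon$.
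  But an invariant measure gives the same mass to all the points of~$O$, so $\| \mu - \delta_O \| \le 2 \varepsilon$.
  This proves the claim.
  Increase~$L$ so that $L \ge n_0$ and $2(T + 1)/L < \varepsilon$.

  Since~$\sigma$ has no atoms, there is an open neighborhood $W \subset W_0$ of~$O$ such that $\bigcup_{i = 0}^L f^{-i}(\overline{W})$ has $\sigma$-measure at most~$\eta$.
  Then for large~$j$ the set $Y \coloneqq \bigcup_{i = 0}^L g^{-i}(W)$ satisfies $\sigma(Y) \le 2 \eta$.
  By Proposition~\ref{p:transfer},
  $$ p - o(1) \le \sigma_{a_j}(W) \le p + \eta + o(1) < 1 - \varepsilon. $$
  Let~$H_0$ be the set of all~$y$ such that $e_{a_j, n}(y)(W) > 1 - \varepsilon$ for some $n \ge 1$, and put $H \coloneqq H_0 \cup g^{-1}(H_0)$.
  Lemma~\ref{l:reverse maximal} gives
  $$ \sigma_{a_j}(H \setminus W) \ge \varepsilon p - o(1). $$
  On the other hand $\omega_j(X \setminus W) \to 0$, and~$\rho_j$ is close to $(1 - p) \sigma$ in total variation.
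  So for large~$j$ we have $\sigma(H) \ge \varepsilon p - \eta$, and hence $\sigma(H \setminus Y) \ge \varepsilon p - 3 \eta$.
  By~\eqref{e:forget}, the set $D \coloneqq X \cap g^{-T}(H \setminus Y)$ satisfies $\nu(D) \ge \varepsilon p - 5 \eta > \varepsilon p / 2$ for every~$\nu$ in~$\cN$.
  Let~$E$ be a compact subset of~$D$ satisfying item~1.

  For~$x$ in~$D$ there are~$t$ in $\{ T, T + 1 \}$ and $n \ge 1$ such that $e_{a_j, n}(g^t(x))(W) > 1 - \varepsilon$.
  Since~$g^T(x)$ is not in~$Y$, we have $n \ge L$.
  By~\eqref{e:close to orbit} and~\eqref{e:shift}, we conclude that $\dist(e_{a_j, n + t}(x), \delta_O) < 4 \varepsilon$.
\end{proof}

\subsection{Proof of the Main Theorem}
\label{ss:proof of main}
Fix a sequence $(\nu_i)_{i \ge 1}$ that is dense, in total variation, among the absolutely continuous probability measures on~$X$.
Fix also a countable dense set of probability measures on~$X$.
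A \emph{target} is a pair $(\xi, \varepsilon)$, where~$\xi$ is in this set and~$\varepsilon$ is a rational number in $(0, 1/4)$.

Partition the prime numbers into sets $S(\xi, \varepsilon)$ indexed by the targets, in such a way that
\begin{equation}
  \label{e:divergence}
  \sum_{k \in S(\xi, \varepsilon)} \frac{1}{k} = +\infty
  \quad \text{for every target } (\xi, \varepsilon).
\end{equation}
To do this, cut the primes into consecutive finite blocks whose reciprocals add up to at least~$1$, and give infinitely many blocks to each target.

\subsubsection{Selection of the parameter}
We define inductively a parameter~$c_k$ in~$\cP$, a compact interval~$\Lambda_k \subset \Lambda$ with~$c_k$ in its interior, an integer~$T_k$, and a compact subset~$E_k$ of~$X$.
Write $\sigma_k \coloneqq \sigma_{c_k}$.
The integers~$T_k$ are chosen, using~\eqref{e:exactness}, to be strictly increasing and to satisfy
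\begin{equation}
  \label{e:relaxation}
  \left\| (f_{c_k}^{T_k})_* \nu_i - \sigma_k \right\| < \frac{1}{k + 1}
  \quad \text{for } i \le k + 1.
\end{equation}
Start with $c_1 \coloneqq a_*$, $E_1 \coloneqq \emptyset$, and any admissible~$\Lambda_1$ and~$T_1$.

Let $k \ge 2$.
Call~$k$ \emph{active} if it belongs to some $S(\xi, \varepsilon)$, and if~$f_{c_{k - 1}}$ has a periodic orbit~$O$ with $\dist(\delta_O, \xi) < \varepsilon$.
In this case, let~$O_k$ be such an orbit.
If~$k$ is not active, put $E_k \coloneqq \emptyset$ and use~\S\ref{ss:exact} to choose a periodic orbit~$O_k$ of~$f_{c_{k - 1}}$ with
\begin{equation}
  \label{e:inactive}
  \dist(\delta_{O_k}, \mu_{c_{k - 1}}) \le 1/k.
\end{equation}

Apply Proposition~\ref{p:transfer} to~$c_{k - 1}$, the orbit~$O_k$, and $p = 1/k$.
Let~$c_k$ be a term of the resulting sequence that is so far along that it lies in the interior of~$\Lambda_{k - 1}$, and that the following hold.
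\begin{enumerate}
\item[(a)]
  $\| \sigma_k - \sigma_{k - 1} \| \le 3/k$.
\item[(b)]
  $\dist \left( \sigma_k, \left( 1 - \frac{1}{k} \right) \sigma_{k - 1} + \frac{1}{k} \delta_{O_k} \right) \le 1/k^2$.
\item[(c)]
  $\| (f_{c_k}^{T_{k - 1}})_* \nu_i - \sigma_{k - 1} \| < 1/k$ for $i \le k$.
\item[(d)]
  If~$k$ is active and belongs to $S(\xi, \varepsilon)$, then there is a compact set~$E_k$ such that
  $$ |E_k \cap P| \ge \frac{\varepsilon}{2k} |P| $$
  for each element~$P$ of the partition of~$X$ generated by $E_1, \ldots, E_{k - 1}$, and such that for each~$x$ in~$E_k$ there is $n \ge k$ with $\dist(e_{c_k, n}(x), \xi) < 5 \varepsilon$.
\end{enumerate}
Property~(c) comes from~\eqref{e:relaxation} and item~1 of Lemma~\ref{l:continuity}.
Property~(d) comes from Proposition~\ref{p:excursions}, applied to the normalized restrictions of the Lebesgue measure to those~$P$ with $|P| > 0$.

The measure~$\sigma_k$ is invariant by~$f_{c_k}$, and push-forwards do not increase the norm.
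So (a) and~(c) imply
$$ \left\| (f_{c_k}^n)_* \nu_i - \sigma_k \right\| \le 4/k
\quad \text{for } i \le k \text{ and \emph{every} } n \ge T_{k - 1}. $$
Now choose~$T_k$.
Then choose $\Lambda_k \subset \Lambda_{k - 1}$ of length at most~$2^{-k}$, and so small that every~$a$ in~$\Lambda_k$ has the following properties.
\begin{enumerate}
\item[(e)]
  $\| (f_a^n)_* \nu_i - \sigma_k \| \le 5/k$ for $i \le k$ and $T_{k - 1} \le n \le T_k$.
\item[(f)]
  If~$k$ is active and belongs to $S(\xi, \varepsilon)$, then for each~$x$ in~$E_k$ there is $n \ge k$ with $\dist(e_{a, n}(x), \xi) < 5 \varepsilon$.
\item[(g)]
  Every subinterval of~$X$ of length~$1/k$ is mapped onto~$I_a$ by an iterate of~$f_a$.
\end{enumerate}
Here (e) uses item~1 of Lemma~\ref{l:continuity}, (f) uses the compactness of~$E_k$, and (g) uses item~2 of Lemma~\ref{l:continuity} for finitely many intervals.
This completes the induction.

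Let~$a$ be the only point of $\bigcap_k \Lambda_k$.
By~(g), it is in $\Lambda \cap \cE$.
At each step there are infinitely many choices for~$c_k$, so we can retain two of them, with disjoint intervals~$\Lambda_k$.
The parameters~$a$ obtained from all the resulting sequences of choices form a Cantor set.
It remains to verify items~1--3 for each of them.

\subsubsection{Ensembles}
Put $\overline{\sigma}_k \coloneqq \frac{1}{k} ( \sigma_1 + \sum_{l = 2}^k \delta_{O_l} )$.
By~(b) and convexity,
$$ k \dist(\sigma_k, \overline{\sigma}_k) \le (k - 1) \dist(\sigma_{k - 1}, \overline{\sigma}_{k - 1}) + 1/k, $$
so $\dist(\sigma_k, \overline{\sigma}_k) \le (\log k)/k$.
Composite numbers are not active.
Hence, by~\eqref{e:inactive} and the continuity of $c \mapsto \mu_c$, the measures~$\delta_{O_l}$ converge to~$\mu_a$ as~$l$ tends to infinity through composite numbers.
The primes have density zero, so~$\overline{\sigma}_k$ and~$\sigma_k$ converge to~$\mu_a$.

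By~(e), the sequence $(f_a^n)_* \nu_i$ converges to~$\mu_a$ for every~$i$.
The~$\nu_i$ are dense in total variation, so the same holds for every absolutely continuous probability measure.
This proves item~1, and item~2 follows by Lemma~\ref{l:weak law}.

\subsubsection{Orbits}
Call a target $(\xi, \varepsilon)$ \emph{relevant} if~$f_a$ has a periodic orbit~$O$ with $\dist(\delta_O, \xi) < \varepsilon$.
Such an orbit is hyperbolic, so it persists for nearby parameters.
Thus, if $(\xi, \varepsilon)$ is relevant, then every large element of $S(\xi, \varepsilon)$ is active.
By~(d) and~\eqref{e:divergence}, for every large~$K$ we have
$$ \Big| X \setminus \bigcup_{k \in S(\xi, \varepsilon), \, k \ge K} E_k \Big|
\le
2 \prod_{k \in S(\xi, \varepsilon), \, k \ge K} \left( 1 - \frac{\varepsilon}{2k} \right)
= 0. $$
There are countably many targets.
So by~(f) there is a subset~$X'$ of~$X$ of full measure, such that for each~$x$ in~$X'$ and each relevant target $(\xi, \varepsilon)$ we have $\dist(e_{a, n}(x), \xi) < 5 \varepsilon$ for infinitely many~$n$.

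Let~$x$ be in~$X'$, let~$\mu$ be in~$\sM_a$, and let~$\varepsilon$ be a rational number in $(0, 1/4)$.
Choose a target $(\xi, \varepsilon)$ with $\dist(\xi, \mu) < \varepsilon$.
It is relevant, because periodic measures are dense in~$\sM_a$.
So $\dist(e_{a, n}(x), \mu) < 6 \varepsilon$ for infinitely many~$n$.
As~$\varepsilon$ is arbitrary, $\mu$ is an accumulation measure of $(e_{a, n}(x))_{n \ge 1}$.
Conversely, every such accumulation measure is invariant.
This proves item~3 and finishes the proof. \qed

\appendix
\section{Two lemmas in ergodic theory}
\label{s:appendix}
Both of the following lemmas are known, and we include proofs in the forms we use.
The first is a reverse maximal inequality, in the spirit of~\cite{Orn71}.

\begin{lemm}
  \label{l:reverse maximal}
  Let~$g$ be an ergodic measure preserving map of a probability space with measure~$\sigma$.
  Let~$\varepsilon$ be in $(0, 1)$, and let~$W$ be a measurable set with $\sigma(W) < 1 - \varepsilon$.
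  Denote by~$H_0$ the set of all~$y$ such that $\sum_{i = 0}^{n - 1} \one_W(g^i(y)) > (1 - \varepsilon) n$ for some $n \ge 1$, and put $H \coloneqq H_0 \cup g^{-1}(H_0)$.
  Then $\sigma(H \setminus W) \ge \varepsilon \sigma(W)$.
\end{lemm}
\begin{proof}
  Put $\varphi \coloneqq \one_W - (1 - \varepsilon)$ and $\Phi \coloneqq \sup_{n \ge 0} \sum_{i = 0}^{n - 1} \varphi \circ g^i$, where the empty sum is~$0$.
  Since $\int \varphi \dd \sigma < 0$, Birkhoff's theorem shows that~$\Phi$ is finite $\sigma$-almost everywhere.
  We have $H_0 = \{ \Phi > 0 \}$ and $\Phi = \max \{ 0, \varphi + \Phi \circ g \}$.
  So the function
  $$ h \coloneqq \Phi - \Phi \circ g = \max \{ \varphi, - \Phi \circ g \} $$
  satisfies $|h| \le 1$ and $h \ge \varphi$, and it vanishes outside~$H$.
  For each $K > 0$, the function $\min \{ \Phi, K \} - \min \{ \Phi, K \} \circ g$ has zero integral and is bounded by~$|h|$ in absolute value.
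  Letting $K \to +\infty$, we get $\int h \dd \sigma = 0$.
  As~$W$ is contained in~$H$,
  $$ 0 = \int_H h \dd \sigma \ge \int_H \varphi \dd \sigma = \sigma(W) - (1 - \varepsilon) \sigma(H). $$
  Hence $\sigma(H) \ge (1 + \varepsilon) \sigma(W)$.
\end{proof}

\begin{lemm}
  \label{l:weak law}
  Let~$\mu$ in~$\sM_a$ be ergodic, and let~$\nu$ be a probability measure on~$X$ such that $(f_a^n)_* \nu \to \mu$.
  Then $\int \dist(e_{a, n}(x), \mu) \dd \nu(x) \to 0$.
\end{lemm}
\begin{proof}
  For $L \ge 1$, consider the continuous function $D_L(x) \coloneqq \dist(e_{a, L}(x), \mu)$.
  The measures~$e_{a, n}(x)$ and $\frac{1}{n} \sum_{i = 0}^{n - 1} e_{a, L}(f_a^i(x))$ differ by at most~$2L/n$ in total variation.
  By convexity,
  $$ D_n \le \frac{1}{n} \sum_{i = 0}^{n - 1} D_L \circ f_a^i + \frac{2L}{n}. $$
  So $\limsup_{n \to +\infty} \int D_n \dd \nu \le \int D_L \dd \mu$.
  By Birkhoff's theorem, the right side tends to~$0$ as $L \to +\infty$.
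\end{proof}

\end{document}
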